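\documentclass{amsart}
\usepackage[a4paper,tmargin=35mm,bmargin=32mm,hmargin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\newcommand{\RGamma}{\mathbf{R}\Gamma}
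\newcommand{\LLambda}{\mathbf{L}\Lambda}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dbf}{\mathbf{D}^{\mathrm b}_{\mathrm{fg}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cd}{\mathsf{d}}
\newcommand{\G}[1]{\ensuremath{(\mathrm{G}_{#1})}}

\title[Codimension functions and flat endomorphism rings]{Codimension functions and flat endomorphism rings over arbitrary commutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrbek, Nakamura and \v{S}\v{t}ov\'{\i}\v{c}ek attached a silting object to each codimension function on the spectrum of a commutative noetherian ring. They proved that over a local ring it is tilting with flat endomorphism ring exactly when the ring is a homomorphic image of a Cohen--Macaulay ring. We give a necessary and sufficient condition over every commutative noetherian ring, with no restriction on maximal ideals, Krull dimension or cardinality. In finite dimension it says that the ring is locally such a homomorphic image and that every quotient domain has Cohen--Macaulay defect at most one on a nonempty open set. We also solve the cotilting problem, where the defect must be zero. Finally, we construct four-dimensional domains over which the silting object is tilting if and only if a given almost disjoint family is maximal. So the tilting property without flatness can be destroyed by forcing.
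\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The derived category $\D(R)$ of a commutative noetherian ring $R$ contains many large silting objects in the sense of \cite{PV18,NSZ19}. Among the bounded ones, the tilting objects are those that induce derived equivalences. Hrbek, Nakamura and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{HNS} showed that a codimension function $\cd$ on $\Spec R$, with associated codimension filtration $\Phi$, gives a silting object
\[
T_\Phi=\bigoplus_{\pp\in\Spec R}\Sigma^{\cd(\pp)}\RGamma_\pp R_\pp
\]
and a dual cosilting object $C_\Phi$. Their construction applies to more general filtrations, but only codimension filtrations can produce tilting or cotilting objects in this way \cite[Proposition 6.10]{HNS}.

They proved that $T_\Phi$ is tilting if $R$ has a dualizing complex, or is a homomorphic image of a Cohen--Macaulay ring of finite Krull dimension \cite[Theorem 1.2]{HNS}. For \emph{local} rings they found an exact statement: $T_\Phi$ is tilting with $R$-flat endomorphism ring if and only if $R$ is a homomorphic image of a Cohen--Macaulay ring, and likewise for $C_\Phi$ \cite[Theorems 1.3 and 7.18]{HNS}. Later, Hrbek and Martini \cite{HM} related finite-dimensional homomorphic images of Cohen--Macaulay rings to product-completeness of $T_\Phi$ and characterized them by a derived duality. Other sufficient conditions for a silting complex to be tilting appear in \cite{PV21,Hrb22,HHZ26}. In this paper we answer the following question.
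\begin{center}
\emph{Over which rings is $T_\Phi$ tilting with flat endomorphism ring?}
\end{center}

The local answer turns out to be wrong for non-local rings, already in dimension two. To state the correct one, let $A$ be a noetherian domain. For $i\geq0$ put
\[
L^i_\qq(A):=H^{\height(\qq)-i}_{\qq A_\qq}(A_\qq),\qquad
Z^i(A):=\{\qq\in\Spec A\mid L^i_\qq(A)\neq0\}.
\]
The non-Cohen--Macaulay locus of $A$ is $\bigcup_{i\geq1}Z^i(A)$. By a \emph{quotient domain} of $R$ we mean a ring $R/\pp$ with $\pp$ prime.

\begin{definition}\label{def-G}
Let $c\geq1$. The ring $R$ satisfies \G{c} if
\begin{enumerate}[(i)]
\item $R_\mm$ is a homomorphic image of a Cohen--Macaulay ring for each maximal ideal $\mm$, and
\item $Z^i(A)$ is not dense in $\Spec A$, for each quotient domain $A$ of $R$ and each $i\geq c$.
\end{enumerate}
\end{definition}

If $\dim R<\infty$, then (ii) says that each quotient domain $A$ has a nonempty open set of primes $\qq$ with $\dim A_\qq-\depth A_\qq<c$.

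\begin{theorem}\label{main-tilt}
Let $R$ be any commutative noetherian ring with a codimension filtration $\Phi$. The following are equivalent.
\begin{enumerate}[label=(\arabic*),font=\normalfont]
\item $T_\Phi$ is tilting and $\End_{\D(R)}(T_\Phi)$ is flat over $R$.
\item $T_\Phi$ is tilting and $\Hom_{\D(R)}(T_\Phi,T_\Phi^{(\varkappa)})$ is flat over $R$ for every cardinal $\varkappa$.
\item $T_\Phi\Lotimes_RS$ is tilting in $\D(S)$ for every module-finite commutative $R$-algebra $S$.
\item $R$ satisfies \G{2}.
\end{enumerate}
\end{theorem}

Both hypotheses of \cite[Theorem 1.2]{HNS} imply \G{1}, and hence \G{2}; see Remark \ref{old-cases}. So Theorem \ref{main-tilt} extends that theorem to the largest possible class of rings closed under homomorphic images. On the cotilting side the index drops by one.

\begin{theorem}\label{main-cotilt}
Let $R$ be any commutative noetherian ring with a codimension filtration $\Phi$. The following are equivalent.
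\begin{enumerate}[label=(\arabic*),font=\normalfont]
\item $C_\Phi$ is cotilting and $\End_{\D(R)}(C_\Phi)$ is flat over $R$.
\item $C_\Phi$ is cotilting and $\Hom_{\D(R)}(C_\Phi^{\varkappa},C_\Phi)$ is flat over $R$ for every cardinal $\varkappa$.
\item $R$ satisfies \G{1}.
\end{enumerate}
If $\dim R<\infty$, they hold if and only if $R$ is a homomorphic image of a Cohen--Macaulay ring.
\end{theorem}

The three conditions that coincide for local rings are distinct in general. There is a two-dimensional domain satisfying \G{2} but not \G{1}, and there is an infinite-dimensional domain satisfying \G{1} which is not a homomorphic image of a Cohen--Macaulay ring (Example \ref{separate}).

One would also like to have a ring-theoretic criterion for the tilting property alone.
\begin{center}
\emph{Can flatness be removed from the problem?}
\end{center}
We give such criteria in dimension two, and in dimension three under condition (i) of Definition \ref{def-G} (Corollary \ref{low-dim}). We do not give one for all rings, and the next theorem shows an obstruction to doing so. An \emph{almost disjoint family} is a set of infinite subsets of $\NN=\{1,2,\dots\}$ with finite pairwise intersections. It is \emph{maximal} if every infinite subset of $\NN$ meets some member in an infinite set.

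\begin{theorem}\label{main-mad}
For every infinite almost disjoint family $\cA$ there is a four-dimensional noetherian domain $R_\cA$ with the following properties, where $\Phi$ is the height filtration.
\begin{enumerate}[label=(\arabic*),font=\normalfont]
\item Its maximal ideals form a dense sequence $(\mm_n)_{n\in\NN}$. The local ring at each $\mm_n$ is obtained from one fixed isolated singularity of depth two by extending the ground field.
\item $T_\Phi$ is tilting if and only if $\cA$ is maximal.
\item If $T_\Phi$ is tilting, then $\End_{\D(R_\cA)}(T_\Phi)$ is not flat over $R_\cA$.
\end{enumerate}
\end{theorem}

Thus the tilting version of \cite[Question 7.19(2)]{HNS} has a negative answer even for rings whose local rings are excellent, and four is the least dimension in which this happens for such rings. Moreover, a ccc forcing can make $T_\Phi$ non-tilting without changing the ring (Remark \ref{forcing}).

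The necessity of Definition \ref{def-G}(i) in Theorems \ref{main-tilt} and \ref{main-cotilt} is due to \cite{HNS} and rests on Kawasaki's work \cite{Kaw02}. What we add is the control of infinitely many maximal ideals at once. For $c=1$ and finite dimension, the uniform annihilators we need are available from \cite{Kaw08} and \cite{Zho06}. Those results do not apply under \G{2}. We use instead complexes of maximal depth, an idea going back to Roberts \cite{Rob80}, together with a degreewise form of the generic depth formula of \cite[\S6.10]{EGA}. Our examples extend a construction of Hochster \cite{Hoc73a}.

Section \ref{sec-prelim} recalls the results we use. Section \ref{sec-end} reduces flatness to a condition at the generic point of each quotient domain. Section \ref{sec-ann} contains the commutative algebra, and Section \ref{sec-proof} proves Theorems \ref{main-tilt} and \ref{main-cotilt}. The examples and Theorem \ref{main-mad} are in Section \ref{sec-mad}.

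\section{Preliminaries}\label{sec-prelim}

\noindent\textbf{Convention.} The letters $R$, $A$ and $S$ denote commutative noetherian rings, and $\varkappa$ is a nonzero cardinal. Complexes are graded cohomologically. We say that a complex \emph{is a flat module} if it is isomorphic in the derived category to a flat module in degree zero. ``Almost all'' means all but finitely many. We abbreviate ``homomorphic image of a Cohen--Macaulay ring'' to \emph{CM quotient}. Numbers in \cite{HNS} refer to the arXiv version.

\subsection{The objects of a codimension function}
A \emph{codimension function} is a map $\cd\colon\Spec R\to\ZZ$ with $\cd(\qq)=\cd(\pp)+\height(\qq/\pp)$ whenever $\pp\subseteq\qq$. Its filtration is $\Phi(n)=\{\pp\mid\cd(\pp)>n\}$. Put
\[
T(\pp):=\Sigma^{\cd(\pp)}\RGamma_\pp R_\pp,\qquad C(\pp):=\RHom_R(T(\pp),E_R(R/\pp)).
\]
Then $T_\Phi=\bigoplus_\pp T(\pp)$, and $C_\Phi=\prod_\pp C(\pp)$ by \cite[\S5]{HNS}. We write $T$ and $C$ for these objects.

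\begin{theorem}[{\cite[Theorems 4.6 and 5.2]{HNS}}]\label{silting}
The object $T$ is silting and $C$ is cosilting. In particular, $\RHom_R(T,T^{(\varkappa)})$ and $\RHom_R(C^\varkappa,C)$ lie in $\D^{\leq0}$. For $X\in\D(R)$, we have $\RHom_R(T,X)\in\D^{\leq0}$ if and only if $R/\pp\Lotimes_RX\in\D^{\leq-\cd(\pp)}$ for all primes $\pp$.
\end{theorem}

By definition, $T$ is \emph{tilting} if $\RHom_R(T,T^{(\varkappa)})\in\D^{\geq0}$ for all $\varkappa$, and $C$ is \emph{cotilting} if $\RHom_R(C^\varkappa,C)\in\D^{\geq0}$ for all $\varkappa$.

Let $\LLambda^\pp$ be derived $\pp$-adic completion. It is idempotent, and it vanishes on $X$ if and only if $R/\pp\Lotimes_RX=0$ \cite[Theorem 4.1]{FI03}. By \cite[Remark 3.6]{HNS},
\begin{equation}\label{GM}
\RHom_R(\RGamma_\pp R_\pp,X)\cong\LLambda^\pp\RHom_R(R_\pp,X).
\end{equation}

\subsection{Quotient domains}
For a catenary domain $A$, the height is a codimension function. We write
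\[
T_A:=\bigoplus_{\qq\in\Spec A}\Sigma^{\height(\qq)}\RGamma_\qq A_\qq,
\qquad\text{so that}\qquad H^{-i}(T_A)=\bigoplus_\qq L^i_\qq(A).
\]
The fraction field of $A$ is always denoted by $K$. It is the summand of $T_A$ at $\qq=0$. If $R$ has a codimension function $\cd$ and $A=R/\pp$, then the \v{C}ech description of local cohomology gives
\begin{equation}\label{restrict}
T(\qq)\Lotimes_RA\cong
\begin{cases}\Sigma^{\cd(\pp)+\height(\qq/\pp)}\RGamma_{\qq}A_\qq&\text{if }\pp\subseteq\qq,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $T\Lotimes_RA\cong\Sigma^{\cd(\pp)}T_A$ and $T(\pp)\Lotimes_RA\cong\Sigma^{\cd(\pp)}K$.

\subsection{Homomorphic images of Cohen--Macaulay rings}

\begin{theorem}[{\cite[Corollary 1.2]{Kaw02}, \cite[Theorem 1.3]{Kaw08}}]\label{Kawasaki}
\leavevmode
\begin{enumerate}[label=(\arabic*),font=\normalfont]
\item A local ring is a CM quotient if and only if it is universally catenary and has Cohen--Macaulay formal fibers.
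\item A ring is a CM quotient if and only if it has a codimension function, it is universally catenary, all its localizations have Cohen--Macaulay formal fibers, and every finitely generated algebra over it has open Cohen--Macaulay locus.
\end{enumerate}
\end{theorem}

Combining part (1) with \cite[Proposition 7.14 and Corollary 7.17]{HNS}, which do not assume $R$ local, gives the following.

\begin{proposition}[\cite{HNS}]\label{local-part}
If $T$ is tilting with flat endomorphism ring, or $C$ is cotilting with flat endomorphism ring, then $R_\pp$ is a CM quotient for every prime $\pp$.
\end{proposition}

\begin{remark}\label{old-cases}
A CM quotient of any dimension satisfies \G{1}, since its quotient domains have nonempty open Cohen--Macaulay loci. So does a ring with a dualizing complex in $\Dbf(R)$. Indeed, its local rings are homomorphic images of Gorenstein rings \cite[Corollary 1.4]{Kaw02}. Each quotient domain also has a dualizing complex, and this is concentrated in one degree on a nonempty open set, where the domain is then Cohen--Macaulay.
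\end{remark}

\section{Endomorphism complexes and quotient domains}\label{sec-end}

In this section $R$ has a codimension function $\cd$. The next lemma is a base change formula that needs no bound on the projective dimension of $T$.

\begin{lemma}\label{base-change}
Let $Y$ be a direct summand of $T$ and $M$ a finitely generated $R$-module. Then the natural morphism
\[
\theta_M\colon\RHom_R(Y,T^{(\varkappa)})\Lotimes_RM\to\RHom_R(Y,T^{(\varkappa)}\Lotimes_RM)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
For every module $M$, the source of $\theta_M$ lies in $\D^{\leq0}$. So does the target, because the condition on $X$ in Theorem \ref{silting} passes from $X$ to $X\Lotimes_RM$. For each $n\geq1$, truncating a free resolution gives a triangle $P\to M\to\Sigma^nM_n\to\Sigma P$ with $P$ perfect and $M_n$ a module. The morphism $\theta_P$ is invertible, and both functors send $\Sigma^nM_n$ into $\D^{\leq-n}$. Hence $H^j(\theta_M)$ is bijective for $j>-n+1$, and $n$ is arbitrary.
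\end{proof}

\begin{proposition}\label{crit-tilt}
Let $\pp\in\Spec R$ and $A=R/\pp$. Then $\RHom_R(T(\pp),T^{(\varkappa)})$ is a flat module if and only if
\[
\RHom_A(K,T_A^{(\varkappa)})\in\D^{\geq0}.
\]
Consequently, $\RHom_R(T,T^{(\varkappa)})$ is a flat module if and only if this holds for every quotient domain $A$.
\end{proposition}

\begin{proof}
Put $X:=\RHom_R(T(\pp),T^{(\varkappa)})$. It is a complex of $R_\pp$-modules in $\D^{\leq0}$, and $X\cong\LLambda^\pp X$ by \eqref{GM}. Lemma \ref{base-change}, adjunction and \eqref{restrict} give
\[
X\Lotimes_RA\cong\RHom_A(T(\pp)\Lotimes_RA,T^{(\varkappa)}\Lotimes_RA)\cong\RHom_A(K,T_A^{(\varkappa)}).
\]
If $X$ is a flat module, this complex is concentrated in degree zero.

Conversely, suppose it lies in $\D^{\geq0}$. Then it is the $K$-vector space $H^0(X)/\pp H^0(X)$ in degree zero. Lifting a basis to $H^0(X)$ gives a free $R_\pp$-module $F$ and a morphism $F\to X$ that becomes invertible under $-\Lotimes_RA$. It therefore becomes invertible under $\LLambda^\pp$. So $X$ is isomorphic to the $\pp$-adic completion of $F$, which is flat.

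The last assertion follows because products and direct summands of flat $R$-modules are flat.
\end{proof}

\begin{proposition}\label{crit-cotilt}
The complex $\RHom_R(C^\varkappa,C)$ is a flat module if and only if, for every quotient domain $A=R/\pp$ and every $i\geq1$, the $A$-module
\[
M^i(A)^\varkappa,\qquad\text{where}\quad M^i(A):=\prod_{\qq\supseteq\pp}\Hom_R\bigl(L^i_{\qq/\pp}(A),E_R(R/\qq)\bigr),
\]
is torsion.
\end{proposition}

\begin{proof}
Fix $\pp$ and put $Y:=T(\pp)\Lotimes_RC^\varkappa\cong\Sigma^{\cd(\pp)}\RGamma_\pp(C^\varkappa)_\pp$. By adjunction,
\[
\RHom_R(C^\varkappa,C(\pp))\cong\Hom_{R_\pp}(Y,E_R(R/\pp)).
\]
This is a flat module if and only if $Y$ is an injective module in degree zero \cite[Theorem 3.2.16]{EJ11}.

The complex $C(\qq)$ lies in $\D^{\geq\cd(\qq)-\height(\qq)}$, and $\cd(\qq)-\height(\qq)$ is the value of $\cd$ at some minimal prime. So $C$ and $Y$ are cohomologically bounded below. Since $Y$ is $\pp$-local with $\pp$-torsion cohomology, its minimal injective resolution consists of sums of copies of $E_R(R/\pp)$. Hence $Y$ is an injective module in degree zero if and only if
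\[
\RHom_{R_\pp}(K,Y)\cong\Sigma^{\cd(\pp)}\RHom_R(A,C^\varkappa)_\pp
\]
is concentrated in degree zero. We have $\RHom_R(A,C(\qq))\cong\Hom_R(T(\qq)\Lotimes_RA,E_R(R/\qq))$. By \eqref{restrict}, the $i$th cohomology of the displayed complex is therefore zero for $i<0$ and is $M^i(A)^\varkappa\otimes_AK$ for $i\geq0$. Now take the product over $\pp$.
\end{proof}

\section{Uniform annihilators and generic sequences}\label{sec-ann}

Throughout this section, $A$ is a domain all of whose local rings are CM quotients. In particular, $A$ is catenary. We first find a complex of maximal depth at a given prime that contains $A$ generically as a summand.

\begin{lemma}\label{witness}
Let $\rr\in\Spec A$. There are a complex $W\in\Dbf(A)$ with $\depth_{A_\rr}W_\rr\geq\height(\rr)$ and morphisms $A\to W\to A$ whose composite is a nonzero element $s\in A$. This element annihilates $L^i_\qq(A)$ whenever $H^{\height(\qq)-i}_\qq(W_\qq)=0$. In particular, $sL^i_\rr(A)=0$ for all $i\geq1$.
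\end{lemma}

\begin{proof}
Write $A_\rr=S/\mathfrak P$ with $S$ a Cohen--Macaulay local ring. Put $h:=\height(\rr)$ and $e:=\height(\mathfrak P)=\dim S-h$. The complex $N:=\Sigma^e\RHom_S(A_\rr,S)\in\D(A_\rr)$ lies in $\D^{\geq0}$ and has finitely generated cohomology modules. By adjunction, its depth is $\depth S-e=h$. Moreover,
\[
H^0(N)\otimes_AK\cong\Ext^e_{S_{\mathfrak P}}(K,S_{\mathfrak P})\neq0.
\]
Since $\tau^{>h}N$ has depth greater than $h$, the bounded complex $\tau^{\leq h}N$ has depth at least $h$. Choose $W\in\Dbf(A)$ with $W_\rr\cong\tau^{\leq h}N$.

As $H^0(W)\otimes_AK\neq0$, the field $K$ is a direct summand of $W\otimes_AK$ in $\D(K)$. Morphism modules in $\Dbf(A)$ commute with localization. So, after clearing denominators, the two splitting maps give morphisms $A\to W\to A$ with nonzero composite. The remaining assertions follow by applying local cohomology to these morphisms.
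\end{proof}

\begin{lemma}\label{spread}
Let $\rr\in\Spec A$ and $i\geq1$. Assume that $Z^j(A/\rr)$ is not dense in $\Spec A/\rr$ for any $j\geq i$. Let $W\in\Dbf(A)$ satisfy $\depth_{A_\rr}W_\rr\geq\height(\rr)$. Then there is $g\in A\setminus\rr$ such that
\[
H^{\height(\qq)-i}_\qq(W_\qq)=0\qquad\text{for all }\qq\in V(\rr)\setminus V(g).
\]
\end{lemma}

\begin{proof}
Put $h:=\height(\rr)$. Let $K_\bullet(\boldsymbol x)$ be the Koszul complex on generators $\boldsymbol x$ of $\rr$, and put $Y:=\Hom_A(K_\bullet(\boldsymbol x),W)$. The modules $H^a(Y)$ are finitely generated over $A/\rr$, and almost all are zero. By \cite[Theorem 2.1]{FI03}, $H^a(Y)_\rr=0$ for $a<h$. We can therefore choose $g\notin\rr$ such that:
\begin{itemize}
\item $H^a(Y)_g$ is free over $(A/\rr)_g$ for all $a$, and is zero for $a<h$;
\item $Z^{i+a-h}(A/\rr)\subseteq V(g)$ for each of the finitely many $a\geq h$ with $H^a(Y)\neq0$.
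\end{itemize}
Let $\qq\in V(\rr)\setminus V(g)$ and $n:=\height(\qq)-i$. Since $A$ is a catenary domain,
\[
n-a=\height(\qq/\rr)-(i+a-h).
\]
Hence $H^{n-a}_\qq(H^a(Y)_\qq)=0$ for every $a$, and so $H^n_\qq(Y_\qq)=0$.

For any complex $X$ of $A_\qq$-modules and any $x\in\qq$, there is an exact sequence
\[
H^n_\qq(\Hom_A(K_\bullet(x),X))\to H^n_\qq(X)\xrightarrow{\ x\ }H^n_\qq(X).
\]
Every element of $H^n_\qq(X)$ is killed by a power of $x$. So if the left term vanishes, then $H^n_\qq(X)=0$. Removing the elements of $\boldsymbol x$ one at a time, we obtain $H^n_\qq(W_\qq)=0$.
\end{proof}

\begin{proposition}\label{uniform}
If $A$ satisfies \G{c}, then for each $i\geq c$ there is a nonzero $s\in A$ with $sL^i_\qq(A)=0$ for all $\qq\in\Spec A$.
\end{proposition}

\begin{proof}
By Lemmas \ref{witness} and \ref{spread}, for each prime $\rr$ there are $s_\rr\neq0$ and $g_\rr\notin\rr$ such that $s_\rr L^i_\qq(A)=0$ for all $\qq$ in $U_\rr:=V(\rr)\setminus V(g_\rr)$. Finitely many of the sets $U_\rr$ cover $\Spec A$. Otherwise there is a minimal closed set not covered by finitely many of them. It is irreducible, say $V(\rr)$, and then $V(\rr)\setminus U_\rr$ is a smaller such set. Take for $s$ the product of the elements $s_\rr$ over a finite cover.
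\end{proof}

A \emph{generic sequence} in a domain is an infinite sequence of distinct primes such that every nonzero element lies in only finitely many of them. A dense set of primes need not contain a generic sequence, as the rings of Theorem \ref{main-mad} will show. The next proposition supplies one in the case we need.

\begin{proposition}\label{sequence}
Let $i\geq1$. Assume that $Z^i(A)$ is dense in $\Spec A$, but that $Z^j(A/\rr)$ is not dense in $\Spec A/\rr$ for any nonzero prime $\rr$ and any $j\geq i$. Then $Z^i(A)$ contains a generic sequence.
\end{proposition}

\begin{proof}
Let $\qq\in Z^i(A)$. The Cohen--Macaulay locus of $A_\qq$ is open by Theorem \ref{Kawasaki}(2), and it contains the generic point. So there is a nonzero $c_\qq\in A$ such that $A_\rr$ is Cohen--Macaulay for all primes $\rr\subseteq\qq$ with $c_\qq\notin\rr$. In particular, $c_\qq\in\qq$. By density we can choose $\qq_1,\qq_2,\ldots\in Z^i(A)$ inductively so that
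\begin{equation}\label{avoid}
c_{\qq_m}\notin\qq_n\qquad\text{for all }m<n.
\end{equation}
These primes are distinct.

Suppose that some nonzero element lies in infinitely many $\qq_n$. Let $\rr\neq0$ be maximal among the ideals contained in infinitely many $\qq_n$. By maximality, an element outside $\rr$ lies in only finitely many of those $\qq_n$ that contain $\rr$. It follows that $\rr$ is prime.

Choose $m$ with $\rr\subseteq\qq_m$. Since $\rr\subseteq\qq_n$ for some $n>m$, \eqref{avoid} gives $c_{\qq_m}\notin\rr$. Thus $A_\rr$ is Cohen--Macaulay, and Lemma \ref{spread} applies with $W=A$. It gives $g\notin\rr$ that lies in every member of $Z^i(A)\cap V(\rr)$. Then $\rr+(g)$ is contained in infinitely many $\qq_n$, contradicting the maximality of $\rr$.
\end{proof}

\section{Proofs of Theorems \ref{main-tilt} and \ref{main-cotilt}}\label{sec-proof}

The following two lemmas explain why the index two appears for $T$.

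\begin{lemma}\label{obstruction}
Let $A$ be a catenary domain with $\RHom_A(K,T_A)\in\D^{\geq0}$. Then $Z^i(A)$ contains no generic sequence for any $i\geq2$.
\end{lemma}

\begin{proof}
Let $(\qq_n)$ be a generic sequence in $Z^i(A)$, and put $X_n:=\Sigma^{\height(\qq_n)}\RGamma_{\qq_n}A_{\qq_n}$. Consider the triangle
\[
\bigoplus_nX_n\to\prod_nX_n\to Q\xrightarrow{+}.
\]
Each $X_n$, and also $\bigoplus_nX_n$, is a direct summand of $T_A$. So $\RHom_A(K,-)$ sends the first two terms into $\D^{\geq0}$, and therefore sends $Q$ into $\D^{\geq-1}$.

We have $H^{-j}(Q)=\prod_nL^j_{\qq_n}(A)/\bigoplus_nL^j_{\qq_n}(A)$ for all $j$. A nonzero element of $A$ acts invertibly on almost all $X_n$, and hence on $Q$. Thus $\RHom_A(K,Q)\cong Q$. Since $H^{-i}(Q)\neq0$, we get $i\leq1$.
\end{proof}

\begin{lemma}\label{vanishing}
If a domain $A$ satisfies \G{2}, then $\RHom_A(K,T_A^{(\varkappa)})\in\D^{\geq0}$ for every $\varkappa$.
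\end{lemma}

\begin{proof}
If a module $M$ is killed by some $s\neq0$, then $\RHom_A(K,M)=0$, because $s$ acts on this complex both invertibly and as zero. Put $X:=T_A^{(\varkappa)}$ and $Y:=\tau^{\leq-2}X$. By Proposition \ref{uniform}, each cohomology module of $Y$ is killed by a nonzero element. So $\RHom_A(K,\tau^{\geq-n}Y)=0$ for all $n$. As $Y$ is the homotopy limit of the complexes $\tau^{\geq-n}Y$, we get $\RHom_A(K,Y)=0$.

Hence $\RHom_A(K,X)\cong\RHom_A(K,\tau^{\geq-1}X)$. This complex lies in $\D^{\geq-1}$, and its cohomology in degree $-1$ is $\Hom_A(K,H^{-1}(X))$. The module $H^{-1}(X)$ embeds in a product of copies of the modules $L^1_\qq(A)$. Each of these is killed by a nonzero element, by Lemma \ref{witness}. So $\Hom_A(K,H^{-1}(X))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-tilt}]
By Theorem \ref{silting}, condition (2) says that $\RHom_R(T,T^{(\varkappa)})$ is a flat module for all $\varkappa$. Clearly (2) implies (1).

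(1)$\Rightarrow$(4): Condition (i) of Definition \ref{def-G} holds by Proposition \ref{local-part}. Suppose that (ii) fails for $c=2$. Choose $\pp$ maximal such that, for $A=R/\pp$, some $Z^i(A)$ with $i\geq2$ is dense. By Proposition \ref{sequence}, $Z^i(A)$ contains a generic sequence. On the other hand, $\RHom_R(T,T)$ is a flat module, so $\RHom_A(K,T_A)\in\D^{\geq0}$ by Proposition \ref{crit-tilt}. This contradicts Lemma \ref{obstruction}.

(4)$\Rightarrow$(2): Every quotient domain of $R$ satisfies \G{2}. Apply Lemma \ref{vanishing} and Proposition \ref{crit-tilt}.

(2)$\Rightarrow$(3): The object $T\Lotimes_RS$ is silting in $\D(S)$ by \cite[Lemmas 7.1 and 7.2, Theorem 4.6]{HNS}. By adjunction and Lemma \ref{base-change},
\[
\RHom_S\bigl(T\Lotimes_RS,(T\Lotimes_RS)^{(\varkappa)}\bigr)\cong\RHom_R(T,T^{(\varkappa)})\Lotimes_RS,
\]
which is concentrated in degree zero.

(3)$\Rightarrow$(2): Let $A$ be a quotient domain. Taking $S=A$ and using \eqref{restrict}, we see that $T_A$ is tilting. Since $K$ is a summand of $T_A$, we have $\RHom_A(K,T_A^{(\varkappa)})\in\D^{\geq0}$. Apply Proposition \ref{crit-tilt}.
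\end{proof}

\begin{proof}[Proof of Theorem \ref{main-cotilt}]
Clearly (2) implies (1).

(1)$\Rightarrow$(3): Condition (i) of Definition \ref{def-G} holds by Proposition \ref{local-part}. Let $A$ be a quotient domain and $i\geq1$. By Proposition \ref{crit-cotilt}, $M^i(A)$ is torsion. Its factor at a prime $\qq\in Z^i(A)$ is a nonzero $A_\qq$-module. Choose an element of $M^i(A)$ whose components at all these primes are nonzero. A nonzero $s\in A$ kills it, so $s$ lies in every $\qq\in Z^i(A)$. Thus $Z^i(A)$ is not dense.

(3)$\Rightarrow$(2): By Proposition \ref{uniform}, for each quotient domain $A$ and each $i\geq1$, a single nonzero element kills $M^i(A)^\varkappa$. Apply Proposition \ref{crit-cotilt}.

For the last assertion, CM quotients satisfy \G{1} by Remark \ref{old-cases}. Conversely, let $R$ satisfy \G{1} with $\dim R<\infty$. For each quotient domain $A$, only finitely many $Z^i(A)$ are nonempty, so $A_g$ is Cohen--Macaulay for some $g\neq0$.

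Let $S$ be a finitely generated $R$-algebra and $S'$ a quotient domain of $S$. Let $A$ be the image of $R$ in $S'$, and choose $g$ as above. Then $S'_g$ is a quotient of a polynomial ring over $A_g$, so it is a CM quotient. Hence the Cohen--Macaulay locus of $S'$ contains a nonempty open set. By the Nagata criterion \cite[Theorem 24.5]{Mat89}, the Cohen--Macaulay locus of $S$ is open. The ring $R$ has a codimension function by assumption. The other two conditions in Theorem \ref{Kawasaki}(2) are local and follow from Definition \ref{def-G}(i). So $R$ is a CM quotient.
\end{proof}

In low dimensions we can drop flatness. Part (1) below extends \cite[Corollary 7.24]{HNS} to non-local rings.

\begin{corollary}\label{low-dim}
Let $R$ be a ring with a codimension filtration $\Phi$.
\begin{enumerate}[label=(\arabic*),font=\normalfont]
\item Let $\dim R=2$. Then $T_\Phi$ is tilting if and only if all local rings of $R$ are CM quotients. The object $C_\Phi$ is cotilting if and only if $R$ is a CM quotient.
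\item Let $\dim R\leq3$, and assume that all local rings of $R$ are CM quotients. Then $T_\Phi$ is tilting if and only if each three-dimensional quotient domain $A$ has only finitely many primes $\qq$ with $\height(\qq)=3$ and $\depth A_\qq=1$. In that case $\End_{\D(R)}(T_\Phi)$ is flat.
\end{enumerate}
\end{corollary}

\begin{proof}
If $A$ is a domain of dimension at most three and $i\geq2$, then $Z^i(A)$ is empty unless $\dim A=3$ and $i=2$. In that case it is the set of primes described in (2).

(1) In dimension two, tilting and cotilting each imply flatness of the corresponding endomorphism ring \cite[Theorem 7.22]{HNS}. Now use Theorems \ref{main-tilt} and \ref{main-cotilt}.

(2) If the sets in question are finite, then $R$ satisfies \G{2}, and Theorem \ref{main-tilt} applies. Conversely, let $T$ be tilting and let $A=R/\pp$ have dimension three. Then $\pp$ is minimal, so $\RHom_R(T(\pp),T)$ is a flat module by \cite[Remark 7.23]{HNS}. By Proposition \ref{crit-tilt} and Lemma \ref{obstruction}, $Z^2(A)$ contains no generic sequence. A nonzero $s\in A$ lies in only finitely many members of $Z^2(A)$, because these are associated primes of $A/sA$. So $Z^2(A)$ is finite.
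\end{proof}

\section{Rings associated with almost disjoint families}\label{sec-mad}

Fix an uncountable algebraically closed field $k$ of characteristic zero. When the family $\cA$ is empty, the following construction is essentially that of \cite{Hoc73a}. The elements $x_\alpha$ are generic linear combinations of the kind studied in \cite{Hoc73b}.

\begin{construction}\label{constr}
For $n\in\NN$, let $B_n$ be a finitely generated $k$-algebra that is a domain. Let $\nn_n=(y_{n,1},\dots,y_{n,r_n})$ be a maximal ideal of $B_n$, with $y_{n,1}\neq0$. Let $\cA$ be an almost disjoint family. If $\cA\neq\emptyset$, assume that $\depth(B_n)_{\nn_n}\geq2$ for all $n$. Form the polynomial ring
\[
P:=\Bigl(\bigotimes_{n\in\NN}B_n\Bigr)\bigl[x_\alpha,\ t_{\alpha,n,j}\bigm|\alpha\in\cA,\ n\in\alpha,\ 2\leq j\leq r_n\bigr],
\]
with tensor products over $k$. It is a domain, since $k$ is algebraically closed. Let $F$ be its fraction field. For $n\in\alpha$, define $t_{\alpha,n,1}\in F$ by
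\[
x_\alpha=\sum_{j=1}^{r_n}y_{n,j}\,t_{\alpha,n,j}.
\]
For fixed $n$, let $P_n\subseteq F$ be the polynomial ring obtained from $P$ by replacing the variable $x_\alpha$ with $t_{\alpha,n,1}$ for every $\alpha\ni n$. Then
\begin{equation}\label{PPn}
P\subseteq P_n\qquad\text{and}\qquad P[y_{n,1}^{-1}]=P_n[y_{n,1}^{-1}].
\end{equation}
Write $P_n=B_n\otimes_kP_n'$, where $P'_n$ is generated by the $B_m$ with $m\neq n$ and by the variables of $P_n$. Let $F_n$ be the fraction field of $P'_n$. Let $O_n$ be the localization of $P_n$ at the prime $\nn_nP_n$. Equivalently, $O_n$ is the localization of $B_n\otimes_kF_n$ at the maximal ideal generated by $\nn_n$, so it is a noetherian local domain. Finally, put
\[
R:=\bigcap_{n\in\NN}O_n\subseteq F,\qquad\mm_n:=R\cap\nn_nO_n.
\]
\end{construction}

\begin{proposition}\label{noetherian}
The ring $R$ is a noetherian domain. Its maximal ideals are the distinct ideals $\mm_n$, and $R_{\mm_n}=O_n$. Moreover:
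\begin{enumerate}[label=(\arabic*),font=\normalfont]
\item $x_\alpha\in\mm_n$ whenever $n\in\alpha$;
\item for $0\neq f\in R$, the set $\{n\mid f\in\mm_n\}$ is contained in the union of a finite set and finitely many members of $\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m\neq n$, the element $y_{m,1}$ is a unit of $O_n$. So \eqref{PPn} gives $P_m\subseteq R$ for all $m$, and hence $R_{\mm_m}=O_m$. Also $y_{m,1}\in\mm_m\setminus\mm_n$, so the ideals $\mm_n$ are pairwise incomparable. Assertion (1) is clear. Let $v_\alpha$ be the $x_\alpha$-adic valuation of $F$ defined by the polynomial ring $P$.

\emph{Step 1. For $n\in\alpha$, the element $x_\alpha$ is prime in $O_n$, and its valuation is $v_\alpha$.}
The ring $O_n$ is a localization of $D[\boldsymbol t]$, where $\boldsymbol t=(t_{\alpha,n,j})_{1\leq j\leq r_n}$ and $D=B_n\otimes_kF'$ for a subfield $F'$ of $F_n$. Over $\Spec D\setminus V(\nn_nD)$, the scheme $\Spec D[\boldsymbol t]/(x_\alpha)$ is a vector bundle, and so is integral. The grade of $\nn_n$ on $D[\boldsymbol t]/(x_\alpha)$ is at least one, so no associated prime of this ring contains $\nn_n$. Hence it is a domain.

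Thus $x_\alpha$ is a prime element of $O_n$. It does not divide $y_{n,1}$, since it has degree one in $\boldsymbol t$. By \eqref{PPn}, the discrete valuation ring $(O_n)_{(x_\alpha)}$ is the localization of $P$ at a prime. This prime has height one and contains $x_\alpha$, so it equals $x_\alpha P$.

\emph{Step 2. Let $f\in F^\times$. Then \textup{(a)} $f$ is a unit of $O_n$ for almost all $n$ outside some finite union of members of $\cA$, and \textup{(b)} for each $\alpha\in\cA$ we have $fO_n=x_\alpha^{v_\alpha(f)}O_n$ for almost all $n\in\alpha$.}
Both claims pass to quotients, so we may assume $f\in P$. Then $f$ involves only the $B_m$ with $m$ in a finite set $I$, the $x_\beta$ with $\beta$ in a finite set $J$, and variables $t_{\beta,m,j}$ with $j\geq2$. The latter belong to every $P_n'$.

If $n\notin I$ and $n$ lies in no member of $J$, then $f\in F_n^\times$. This proves (a), and hence (2). For (b), write $f=x_\alpha^e(f_0+x_\alpha f_1)$ with $e=v_\alpha(f)$, where $f_0,f_1\in P$ and $f_0\neq0$ does not involve $x_\alpha$. Almost all $n\in\alpha$ lie outside $I$ and outside every member of $J\setminus\{\alpha\}$. For such $n$ we have $f_0\in F_n^\times$, so $f_0+x_\alpha f_1$ is a unit of $O_n$.

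\emph{Step 3. Every ideal $\mathfrak a$ of $R$ has a finitely generated subideal $\mathfrak a_0$ with $\mathfrak a_0O_n=\mathfrak aO_n$ for all $n$.}
We may assume that $\mathfrak a$ contains an element $f\neq0$. Let $\alpha_1,\dots,\alpha_l$ be members of $\cA$ as in (a). For each $u$, choose $f_u\in\mathfrak a$ on which $v_{\alpha_u}$ takes its least value $e_u\geq0$. By Step 1, $\mathfrak aO_n\subseteq x_{\alpha_u}^{e_u}O_n$ for all $n\in\alpha_u$. By (b), $\mathfrak aO_n=f_uO_n$ for almost all $n\in\alpha_u$. Hence $f,f_1,\dots,f_l$ generate $\mathfrak aO_n$ for almost all $n\in\NN$. Finitely many more elements of $\mathfrak a$ take care of the remaining $n$.

\emph{Step 4. Conclusion.}
Suppose that $\mathfrak a$ is contained in no $\mm_n$. Then neither is $\mathfrak a_0$. The $k$-span of a finite generating set of $\mathfrak a_0$ is not a countable union of proper subspaces, because $k$ is uncountable. So $\mathfrak a_0$ contains an element outside all $\mm_n$, and this element is a unit of $R$. Thus the $\mm_n$ are exactly the maximal ideals. Step 3 now shows that $\mathfrak a=\mathfrak a_0$ for every ideal $\mathfrak a$.
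\end{proof}

The local rings of $R$ are essentially of finite type over fields. So they are CM quotients, and the height is a codimension function on $\Spec R$.

\begin{example}\label{separate}
Take $\cA=\emptyset$. For integers $e_n\geq2$, let
\[
B_n=k+(u_1,\dots,u_{e_n})^2\subseteq k[u_1,\dots,u_{e_n}],
\]
with $\nn_n$ the homogeneous maximal ideal. The inclusion has nonzero cokernel of finite length. Hence $R$ is regular at all non-maximal primes, and $L^i_{\mm_n}(R)\neq0$ exactly for $i\in\{0,e_n-1\}$.

By Proposition \ref{noetherian}(2), the set $\{\mm_n\mid n\in\NN\}$ is dense and $R/\pp$ is semilocal for every prime $\pp\neq0$. Such a ring $R/\pp$ is Cohen--Macaulay on a nonempty open set, since each of its finitely many localizations at maximal ideals is.
\begin{enumerate}[(1)]
\item Let $e_n=2$ for all $n$. Then $Z^1(R)$ is dense and $Z^i(R)=\emptyset$ for $i\geq2$. So $R$ is two-dimensional and satisfies \G{2} but not \G{1}. The object $T_\Phi$ is tilting with flat endomorphism ring, although $R$ is not a CM quotient and, by Corollary \ref{low-dim}, $C_\Phi$ is not cotilting.
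\item Let $e_n=n+1$. Then $Z^i(R)=\{\mm_i\}$ for $i\geq1$, so $R$ satisfies \G{1}. Its Cohen--Macaulay locus is not open, so $R$ is not a CM quotient. Thus the last assertion of Theorem \ref{main-cotilt} needs finite dimension.
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem \ref{main-mad}]
Let $E$ be a smooth plane cubic over $k$, and let $V:=E\times\mathbb P^2$ with its Segre embedding. Put $B:=\bigoplus_{l\geq0}H^0(V,\mathcal O(l))$, with homogeneous maximal ideal $\nn$. This is a four-dimensional domain with an isolated singularity at $\nn$, and $H^0_\nn(B)=H^1_\nn(B)=0$. The K\"unneth formula gives
\[
H^2_\nn(B)=\bigoplus_{l\in\ZZ}H^1(V,\mathcal O(l))\cong k,\qquad
H^3_\nn(B)=\bigoplus_{l\in\ZZ}H^2(V,\mathcal O(l))=0.
\]
The same holds after any extension of the ground field.

Let $R=R_\cA$ be the ring of Construction \ref{constr} with $B_n=B$ for all $n$. It is regular at every non-maximal prime. The only nonzero modules $L^i_\qq(R)$ with $i\geq1$ are $L_n:=L^2_{\mm_n}(R)\cong R/\mm_n$. Since $\cA$ is infinite, no finite union of its members is cofinite in $\NN$. So $Z^2(R)=\{\mm_n\mid n\in\NN\}$ is dense, by Proposition \ref{noetherian}(2). This proves (1). It also shows that \G{2} fails, so (3) follows from Theorem \ref{main-tilt}.

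Suppose that $\cA$ is not maximal. Let $Y\subseteq\NN$ be an infinite set meeting each member of $\cA$ in a finite set. By Proposition \ref{noetherian}(2), $(\mm_n)_{n\in Y}$ is a generic sequence in $Z^2(R)$. By Lemma \ref{obstruction}, $\RHom_R(K,T)\notin\D^{\geq0}$. Since $K$ is a summand of $T$, the object $T$ is not tilting.

Suppose now that $\cA$ is maximal. We show that $\RHom_R(T(\pp),T^{(\varkappa)})\in\D^{\geq0}$ for all $\pp$ and $\varkappa$. If $\pp$ is maximal, then $\RGamma_\pp T(\qq)=0$ for $\qq\neq\pp$. The complex in question is then $\RHom_R(T(\pp),T(\pp)^{(\varkappa)})$, which is a module in degree zero by \cite[(6.1)]{HNS}.

Let $\pp$ be non-maximal. Since $R_\pp$ is regular, $T(\pp)\cong E_R(R/\pp)$, a divisible module. There is a triangle
\[
\Sigma^2M\to T^{(\varkappa)}\to H^0(T^{(\varkappa)})\xrightarrow{+},\qquad M:=\bigoplus_nL_n^{(\varkappa)}.
\]
So it suffices to show that $\Ext^j_R(T(\pp),M)=0$ for $j=0,1$. An element of $\mm_n\setminus\pp$ acts invertibly on $T(\pp)$ and as zero on $L_n$. Hence $\RHom_R(T(\pp),\prod_nL_n^{(\varkappa)})=0$. It follows that $\Hom_R(T(\pp),M)=0$ and
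\[
\Ext^1_R(T(\pp),M)\cong\Hom_R(T(\pp),Q),\qquad Q:=\Bigl(\prod_nL_n^{(\varkappa)}\Bigr)\Big/M.
\]
A nonzero $z\in Q$ is represented by a sequence with infinite support $Y\subseteq\NN$. By maximality, $Y\cap\alpha$ is infinite for some $\alpha\in\cA$. Since $x_\alpha L_n=0$ for all $n\in\alpha$, we have $z\notin x_\alpha Q$. Thus $Q$ has no nonzero divisible submodule, and $\Hom_R(T(\pp),Q)=0$. This proves (2).
\end{proof}

\begin{remark}\label{forcing}
Infinite maximal almost disjoint families exist by Zorn's lemma, and deleting one member destroys maximality. So both cases of Theorem \ref{main-mad}(2) occur in ZFC. By Corollary \ref{low-dim}(2), a ring of dimension at most three whose local rings are CM quotients cannot have $T_\Phi$ tilting with non-flat endomorphism ring.

Let $\cA$ be infinite and maximal. Almost disjoint forcing \cite[Chapter II, \S2]{Kun80} is ccc and adds an infinite subset of $\NN$ that meets every member of $\cA$ in a finite set. In the extension, $k$ is still uncountable and algebraically closed, and Construction \ref{constr} applied to the same data gives the same ring $R_\cA$. So $T_\Phi$ is tilting over $R_\cA$ in the ground model and is not tilting over $R_\cA$ in the extension. Consequently, no property of rings that is preserved by ccc forcing can characterize when $T_\Phi$ is tilting.
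\end{remark}

\end{document}
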